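# Harish-Chandra Modules with Algebraic Matrix Coefficients

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Algebraic and Liouvillian modules
3. The basic examples
4. Reduction to rank one

## 1 Introduction

The matrix coefficients of Harish-Chandra modules are the special functions of a real semisimple Lie group. For $\mathrm{SL}_2(\mathbb R)$ they are Gauss hypergeometric functions, and in general they can be derived from the hypergeometric functions of Heckman and Opdam (see [Ne]). Schwarz determined when the Gauss function is algebraic, and Kimura [Ki] determined when it is expressible by quadratures. Beukers and Heckman [BH] extended the list of Schwarz to ${}_nF_{n-1}$.

We answer both questions for all irreducible Harish-Chandra modules of all connected linear simple Lie groups. The answer is governed by the multiplicity $m$ of the highest restricted root.

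If $m$ is even, the coefficients are algebraic exactly when the infinitesimal character is rational and regular and the annihilator is a maximal ideal. If $m$ is odd, algebraic coefficients are automatically rational functions on the group. They occur for finite dimensional modules, for highest and lowest weight modules, for one further family on each of $\mathrm{Spin}(2n,1)$, $\mathrm{Sp}(p,q)$ and $F_{4(-20)}$, and for nothing else (Theorem 4.1).

Theorem 4.2 gives the list for quadratures. For instance, the coefficients of all discrete series of $\mathrm{SU}(p,q)$ are expressible by quadratures. For $\mathrm{Sp}(2r,\mathbb R)$ this holds only for the holomorphic and antiholomorphic discrete series. For $\mathrm{SL}_n(\mathbb R)$ with $n\ge3$, and for the split exceptional groups, it holds for no infinite dimensional irreducible module.

Section 2 contains the definitions and recalls the expansion of a coefficient at infinity. In section 3 we collect the cases where closed formulas exist, together with the facts we need in rank one.

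In the last section we expand along the walls of the Weyl chamber. The Gamma factors of rank one show that, for odd $m$, a closed formula forces all exponents to be algebraic characters. The expansions in the various chambers can then be glued to a rational function, and the Casimir operator restricts its poles.

Individual formulas have been known for a long time, among them those for holomorphic discrete series, for complex groups and for Lorentz groups [Ta]. Certain discrete series of $\mathrm{SU}(2,2)$ and $\mathrm{Sp}(4,\mathbb R)$ were computed in [HKO] and [Od]. Section 3 rests on such classical formulas, on Opdam's shift operators [Op], and on the method of [Ne]. We know of no earlier classification.

Our groups are linear throughout. We do not treat their nonlinear covers.

## 2 Algebraic and Liouvillian modules

### 2.1 The setting

Let $\mathbf G$ be a simply connected, almost $\mathbb R$-simple, isotropic group over $\mathbb R$. Then $G=\mathbf G(\mathbb R)$ is connected. Bold letters denote complex groups and gothic letters denote complexified Lie algebras. We fix a maximal compact subgroup $K$, the decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, and a minimal parabolic subgroup $MAN$. The letter $E$ always denotes a finite dimensional representation of $\mathbf G$.

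Let $\Sigma$ be the restricted root system, with Weyl group $W$ and multiplicities $m_\alpha$. Put $\Sigma'=\{\alpha\in\Sigma: 2\alpha\notin\Sigma\}$. A *simple root* will mean a simple root of $\Sigma'$. The long roots of $\Sigma'$ have multiplicity $m$. For $\beta\in\Sigma'$ the number $m_{\beta/2}$ is even, and it is zero if $m_\beta$ is even.

The classification of real forms gives three classes of groups.

* **(I)** $m$ is even. These are the complex groups, $\mathrm{Spin}(2n+1,1)$, $\mathrm{SL}_n(\mathbb H)$ and $E_{6(-26)}$. All multiplicities are even, and an absolute root $\alpha$ with restriction $\bar\alpha\neq0$ satisfies $|\alpha|^2=2|\bar\alpha|^2$.
* **(II)** $m$ is odd and $\Sigma'$ has type $C_r$, $r\geq1$. These are the Hermitian groups ($m=1$), $\mathrm{Spin}(2n,1)$ with $n\ge2$ ($m=2n-1$), $\mathrm{Sp}(p,q)$ ($m=3$) and $F_{4(-20)}$ ($m=7$). We call **(IIb)** the groups $\mathrm{Sp}(2r,\mathbb R)$, $r\ge2$, and $\mathrm{Spin}(2,2k+1)$, $k\ge1$, for which the short roots of $\Sigma'$ have odd multiplicity. The others form the class **(IIa)**.
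* **(III)** $m$ is odd and $\Sigma'$ is not of type $C_r$.

For $\mu\in\mathfrak a^*$ put $x_\beta(\mu)=\langle\mu,\beta\rangle/\langle\beta,\beta\rangle$, and let $F=\mathbf A\cap\mathbf K$. By the Cartan–Helgason theorem the character group of $\mathbf A/F$ is
$$\Lambda=\{\mu : x_\beta(\mu)\in\mathbb Z\text{ for all }\beta\in\Sigma'\}.$$
It suffices to test simple $\beta$. We always have $2\beta\in\Lambda$, and $\beta\in\Lambda$ exactly when $\Sigma'$ has type $C_r$ and $\beta$ is long.

Let $H=TA$ be a maximally split Cartan subgroup, with $F\subset T\subset M$. We write characters additively and identify $\mathfrak a^*$ with the characters of $H$ which are trivial on $T$. Let $X$ be the group of algebraic characters of $H$ and $Q\subset X$ the root lattice. Every character $\eta$ of $H$ is congruent modulo $X$ to an element of $\mathfrak a^*$, and $X\cap\mathfrak a^*=\Lambda$. Hence $x_\beta(\eta)\in\mathbb C/\mathbb Z$ is defined, and
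$$\eta\in X\iff x_\beta(\eta)=0\text{ for all simple }\beta. \tag{1}$$

Let $V$ be an irreducible Harish-Chandra module and $V^\vee$ its contragredient. Its *coefficients* are the analytic functions $\phi_{v,v'}(g)=\langle gv,v'\rangle$ with $v\in V$, $v'\in V^\vee$.

We call $V$ *algebraic* if its coefficients are algebraic over $\mathbb C(\mathbf G)$.

We call $V$ *Liouvillian* if the restrictions of its coefficients to $A$ lie in Liouvillian extensions of $\mathbb C(\mathbf A)$. Such an extension is built in finitely many steps. Each step adjoins an algebraic element, or an element whose first derivatives are all in the previous field, or an element whose logarithmic derivatives are all in the previous field.

### 2.2 Remarks on the definitions

An analytic function on $G$ is algebraic if and only if it is semialgebraic. Since $G=KAK$, algebraicity can therefore be tested on $A$. In particular algebraic modules are Liouvillian. If one nonzero coefficient of $V$ is algebraic then all are, because the others are derivatives of it.

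A coefficient of a subquotient of $V\otimes E$ is a sum of products of coefficients of $V$ with regular functions on $\mathbf G$. So both properties pass to such subquotients.

Put $\mathbf A^{\rm reg}=\{a: a^{2\alpha}\ne1\text{ for all }\alpha\in\Sigma\}$ and $A^-=\{a\in A: a^\alpha<1\text{ for }\alpha>0\}$. The restriction of a coefficient to $A^-$ can be continued along every path in $\mathbf A^{\rm reg}$, and its branches span a finite dimensional space [CM]. The image of $\pi_1(\mathbf A^{\rm reg})$ acting on this space is the *monodromy group* of the coefficient. It is finite if $V$ is algebraic. It is virtually solvable if $V$ is Liouvillian, by Picard–Vessiot theory [Kol].

Coefficients generate regular holonomic $\mathcal D$-modules ([Gi], [Li]). Hence a single valued linear combination of branches is a regular function on the variety $\mathbf A^{\rm reg}$.

### 2.3 The expansion at infinity

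By [CM], for $t\in T$ and $a\in A^-$ we have a unique expansion
$$\phi_{v,v'}(ta)=\sum_\eta (ta)^\eta\,p_\eta(\log a;v,v'). \tag{2}$$
The $\eta$ are characters of $H$ whose restrictions to $A$ lie in finitely many translates of $\mathbb N\Sigma^+$, and these translates depend only on $V$. The $p_\eta$ are polynomials of bounded degree. The series converges for all complex values of $\log a$ with real part in $\log A^-$.

We call $\eta$ an *exponent* of $V$ if $p_\eta\neq0$ for some $v,v'$. We put
$$\mathfrak a_0=\{Y\in\mathfrak a:\ \partial_Yp_\eta=0\text{ for all }\eta,v,v'\}.$$
If $V$ is algebraic, the monodromy along circle subgroups of $\mathbf A$ has finite order. Then $\mathfrak a_0=\mathfrak a$, and all exponents have differential in $X\otimes\mathbb Q$.

For a root vector $Z$ of an absolute root $\alpha$, and for $Y\in\mathfrak h$, we have
$$p_\eta(\,\cdot\,;Zv,v')=-p_{\eta-\alpha}(\,\cdot\,;v,Zv'),\qquad p_\eta(\,\cdot\,;Yv,v')=(d\eta(Y)+\partial_Y)\,p_\eta(\,\cdot\,;v,v'). \tag{3}$$
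So the functionals $v\mapsto p_\eta(Y;v,v')$ span a $(\mathfrak g,M)$-submodule $J=\bigoplus_\eta J_\eta$ of the full dual $V^*$. It is locally finite for a Borel subalgebra $\mathfrak b$ containing $\mathfrak h+\mathfrak n$.

A nonzero $\mathfrak b$-eigenvector $\ell\in J_\eta$ will be called *primitive*. Its *parameter* is $\lambda=\rho-d\eta$, where $\rho$ is the half sum of the roots of $\mathfrak b$. Every exponent is congruent modulo $Q$ to the exponent of a primitive functional.

The $M$-translates of a primitive $\ell$ define a surjection $V/\mathfrak nV\to\sigma\otimes\mu$, where $\sigma\in\hat M$, $\mu\in\mathfrak a^*$, and $\eta$ is a weight of $\sigma\otimes\mu$. This embeds $V$ into the unnormalized principal series $I(\sigma,\mu)$. We write $I(\mu)$ if $\sigma$ is trivial.

The expansion and the notions derived from it apply also to modules of finite length over Levi subgroups.

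## 3 The basic examples

### 3.1 Highest weight modules

In class (II) let $\pm2t_1,\dots,\pm2t_r$ be the long roots, and put $u_i=\cosh^2t_i$. Restriction to $A$ identifies $\mathbb C[\mathbf G]^{\mathbf K\times\mathbf K}$ with the symmetric polynomials in the $u_i$ (see [Ri]). Let $P$ be the invariant with
$$P|_A=u_1\cdots u_r.$$

Suppose that $G$ is Hermitian, so $\mathfrak p=\mathfrak p^+\oplus\mathfrak p^-$. The complements of the two big cells $\exp(\mathfrak p^\mp)\mathbf K\exp(\mathfrak p^\pm)$ are irreducible divisors $\Delta_\pm=0$, where $\Delta_\pm$ are extreme coefficients of two dual fundamental representations. The function $\Delta_\pm$ is right invariant under $\mathfrak p^\pm$. Both restrict to $\prod\cosh t_i$ on $A$, so $P=\Delta_+\Delta_-$.

We call $V$ a *highest or lowest weight module* if $\mathfrak p^+$ or $\mathfrak p^-$ kills a nonzero vector.

**Proposition 3.1.** *The coefficients of a highest or lowest weight module are rational functions on $\mathbf G$.*

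*Proof.* Let $\tau\subset V$ be the $K$-type killed by $\mathfrak p^+$, say. The dual $K$-type in $V^\vee$ is killed by $\mathfrak p^-$. For $v,v'$ in these $K$-types and $g=\exp(Z^-)k\exp(Z^+)$ near $1$, we get $\phi_{v,v'}(g)=\langle\tau(k)v,v'\rangle$. This is a rational function of $g$. ∎

### 3.2 Spherical functions in rank one

For a simple root $\beta$ let $L=L_\beta$ be the centralizer of $\ker\beta$ in $G$. We denote its principal series by $I_L(\sigma,\mu)$ and $I_L(\mu)$. Put
$$x=x_\beta(\mu),\qquad n_\beta=m_\beta+\tfrac12m_{\beta/2},\qquad c_\beta=\tfrac12(m_\beta+m_{\beta/2}+1).$$
The spherical function of $I_L(\mu)$ is ([He], Chap. IV)
$$\varphi_\mu(a)=a^{\mu-x\beta}\;{}_2F_1\Big(x,\,n_\beta-x;\,c_\beta;\,\frac{2-a^\beta-a^{-\beta}}4\Big). \tag{4}$$

**Proposition 3.2.**

*a) Let $x\notin\mathbb Z$. Then $I_L(\mu)$ is irreducible. If $m_\beta$ is odd, the monodromy group of $\varphi_\mu$ is not virtually solvable. If $m_\beta$ is even, $s_\beta\mu+m_\beta\beta$ is an exponent of $\varphi_\mu$.*

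*b) Let $m_\beta$ be even or $\beta\notin\Lambda$.*

* *If $x\in\mathbb Z_{\le0}$, every proper submodule of $I_L(\mu)$ is finite dimensional.*
* *If $x=m_\beta$, then $\varphi_\mu(a)=a^{\mu-m_\beta\beta}$.*
* *If $x=m_\beta/2$, the polynomial attached to the exponent $\mu$ of $\varphi_\mu$ is $c_1\beta+c_2$ with $c_1\neq0$.*

*Proof.* a) Irreducibility follows from Kostant's criterion [Ko], since the Gamma factors in that criterion have poles only at integral $x$.

Let $m_\beta$ be odd. Then $n_\beta$ and $c_\beta$ are integers, so the hypergeometric equation is irreducible and its local monodromy at $0$ is unipotent. This local monodromy is nontrivial, for otherwise the monodromy group would be cyclic and hence reducible. So the Zariski closure of the monodromy group contains $\mathrm{SL}_2$. Passing to the function (4) replaces this group by a subgroup of finite index and twists it by scalars.

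Let $m_\beta$ be even, and put $\nu=x-m_\beta/2$. In Harish-Chandra's expansion, $\varphi_\mu$ is a sum of two power series in $a^{2\beta}$, multiplied by $a^\mu$ and by $a^{s_\beta\mu+m_\beta\beta}$. They have no exponent in common. Their leading coefficients are nonzero multiples of $\Gamma(\mp\nu)/\Gamma(\mp\nu+m_\beta/2)$, and these do not vanish.

b) Here $\beta/2\notin\Sigma$, so the noncompact simple factor of $L$ is locally $\mathrm{SO}(m_\beta+1,1)$. For $x\in\mathbb Z_{\leq0}$ its spherical principal series has a unique irreducible submodule, which is finite dimensional. The quotient is irreducible if $m_\beta>1$, and it is the sum of a holomorphic and an antiholomorphic discrete series if $m_\beta=1$ (see [JW]). In the latter case $\beta\notin\Lambda$, so some element of $F$ acts by $-1$ on $\mathfrak g_\beta$ and interchanges the two summands.

The second assertion is immediate from (4). The third follows from
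$${}_2F_1(x,x;c;z)\sim\frac{\Gamma(c)}{\Gamma(x)\Gamma(c-x)}(-z)^{-x}\log(-z)\qquad(z\to-\infty).\qquad∎$$

### 3.3 The module $V_0$

**Proposition 3.3.** *Let $G$ be in class (II) with $m>1$. Then the rational function $\psi_0=P^{-(m-1)/2}$ is a spherical function on $G$.*

*Proof.* In rank one take $x=c_\beta$ in (4). Then $n_\beta-x=(m-1)/2$, and we use ${}_2F_1(c,b;c;z)=(1-z)^{-b}$.

For $\mathrm{Sp}(p,q)\subset\mathrm{SU}(2p,2q)$ the function $P$ is the determinant of the upper left block. For $k=(k_1,k_2)\in K$ we get
$$P(g_1kg_2)=P(g_1)P(g_2)\det(1+B_1k_2B_2k_1^{-1}),$$
where $B_i$ depends only on $g_i$ and has norm less than $1$. We expand $\det(1+B)^{-1}=\sum_j(-1)^j\operatorname{tr}\operatorname{Sym}^jB$. For $j>0$ the module $\operatorname{Sym}^j\mathbb C^{2q}$ has no invariants under $\mathrm{Sp}(q)$. Therefore $\int_K\psi_0(g_1kg_2)\,dk=\psi_0(g_1)\psi_0(g_2)$. ∎

We denote by $V_0$ the irreducible spherical module generated by $\psi_0$ under right translation. Its coefficients are rational functions.

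### 3.4 Even multiplicities

We first make a general remark. Given $\sigma\in\hat M$, extend the lowest weight of $\sigma^*$ from $T$ to an element of $X$, and subtract a sufficiently dominant element of $\Lambda$. The result is the lowest weight of an irreducible $E$ with $E/\mathfrak nE\cong\sigma^*\otimes\mu_1$. Hence for a nonzero submodule $U\subset I(\sigma,\mu)$, Frobenius reciprocity gives a nonzero map
$$U\otimes E\longrightarrow I(\mu'),\qquad \mu'=\mu+\mu_1. \tag{5}$$
If $\eta$ is a weight of $\sigma\otimes\mu$, then $\mu'-\eta$ is a weight of $E$. We can make $\operatorname{Re}x_\beta(\mu')$ as negative as we like. The same construction works for $L$ in place of $G$.

**Proposition 3.4.**

*a) Let $G$ be in class (I) and let $V$ be irreducible. There is a $\nu\in\mathfrak a^*$ such that on $A^-$ every coefficient of $V$ is a finite sum of terms $f(a)\,a^{w\nu}p(\log a)$, with $f$ regular on $\mathbf A^{\rm reg}$, $w\in W$ and $p$ a polynomial. If the infinitesimal character is rational, so is $\nu$.*

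*b) Let $G$ be in class (IIa). Then every irreducible subquotient of a module $I(0)\otimes E$ is Liouvillian.*

*Proof.* Put $\nu=\mu-\rho|_{\mathfrak a}$. In case a) let $\Psi_\mu(a)=\sum_wa^{w\nu}$. In case b) let $\beta$ be the long simple root, write $\nu=\sum\nu_it_i$, put $\kappa_i=(\nu_i+n_\beta)/2$, and let
$$\Psi_\mu=\sum_{s\in S_r}\prod_i{}_2F_1(\kappa_{s(i)},\,n_\beta-\kappa_{s(i)};\,c_\beta;\,1-u_i).$$
These are multiples of the Heckman–Opdam functions obtained by setting to zero all multiplicities in case a), and those of the short roots of $\Sigma'$ in case b). Opdam's shift operators raise these multiplicities in steps of two ([Op], [HS]). So the spherical function of $I(\mu)$, multiplied by a nonzero polynomial in $\mu$, equals $D\Psi_\mu$ for a differential operator $D$ with coefficients regular on $\mathbf A^{\rm reg}$.

Now we argue as in [Ne]. In the compact picture the action of $\mathfrak g$ on $I(\mu)$ is polynomial in $\mu$, and it is irreducible for generic $\mu$. So over the field $\mathbb C(\mu)$, any $K$-finite vectors $v,v'$ are obtained from the spherical vectors by elements of $U(\mathfrak g)$. Taking radial components we get
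$$b(\mu)\,\phi_{v,v'}(\mu;a)=D_\mu\Psi_\mu(a),$$
where $b\ne0$ is a polynomial and $D_\mu$ is a differential operator on $\mathbf A^{\rm reg}$ depending polynomially on $\mu$.

The coefficient on the left is entire in $\mu$. We restrict to a line through a given $\mu_0$ on which $b$ is not identically zero, and compare Taylor coefficients. This expresses $\phi_{v,v'}(\mu_0;\cdot)$ as a combination of derivatives of $\Psi$ with respect to $a$ and $\mu$ at $\mu_0$, with coefficients regular on $\mathbf A^{\rm reg}$.

By (5), $V$ embeds into some $I(\mu')\otimes E^*$. This gives a).

In b) we have $\mu_0=0$, so $\kappa_i=-(r-i)m'/2\in\mathbb Z_{\le0}$, where $m'$ is the multiplicity of the short roots of $\Sigma'$. The corresponding hypergeometric equations have polynomial solutions, so all their solutions are Liouvillian. The successive derivatives with respect to $\kappa_i$ satisfy the same equations with inhomogeneous terms. They are Liouvillian by variation of constants. ∎

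## 4 Reduction to rank one

### 4.1 The expansion along a wall

Fix a simple root $\beta$. Put $L=L_\beta$ and $K_L=K\cap L$, and let $\mathfrak u$ be the nilradical of $\mathfrak l+\mathfrak n$. Choose a cocharacter $\omega$ of $\mathbf A$ which is orthogonal to $\beta$ and positive on the other simple roots. For $l$ in a compact subset of $L$ and small $y>0$ we have a convergent expansion
$$\phi_{v,v'}(l\,\omega(y))=\sum_{\xi,j}y^\xi(\log y)^j\,q_{\xi,j}(l;v,v'). \tag{6}$$
The functions $q_{\xi,j}$ are analytic on $L$, and they are $(\mathfrak l,K_L)$-equivariant in $v$ and in $v'$. As functions of $v$ they factor through some $V/\mathfrak u^kV$, which has finite length over $(\mathfrak l,K_L)$ (see [CM] and [Wa], Chap. 4). Comparison with (2) gives
$$q_{\xi,j}(ta;v,v')=\frac1{j!}\sum_{d\eta(\omega)=\xi}(ta)^\eta\,\partial_\omega^jp_\eta(\log a;v,v'). \tag{7}$$

Consider the quotient of $V$ by the common kernel of finitely many maps $v\mapsto q_{\xi,j}(\,\cdot\,;v,v')$. We call this $(\mathfrak l,K_L)$-module, and each of its quotients, an *asymptotic quotient* of $V$. If $G$ has rank one, then $L=G$ and we take $V$ itself.

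For a primitive functional $\ell$ let $U_\ell$ be the image of the associated map $V/\mathfrak uV\to I_L(\sigma,\mu)$.

**Proposition 4.1.**

*a) $U_\ell$ is an asymptotic quotient, and every primitive functional of $U_\ell$ is primitive for $V$.*

*b) Let $U$ be a subquotient of an asymptotic quotient, and let $\varphi$ be a coefficient of $U\otimes E$.*

* *The exponents of $U$ are exponents of $V$. Those of $\varphi$ differ from exponents of $U$ by weights of $E$.*
* *The polynomials in the expansion of $\varphi$ are killed by $\partial_Y$ for all $Y\in\mathfrak a_0$.*
* *If $V$ is Liouvillian, the monodromy group of $\varphi$ is virtually solvable.*

*Proof.* The contragredient of the quotient by a common kernel is generated by the evaluations $v\mapsto q_{\xi,j}(1;v,v')$. By equivariance in $v'$, the coefficients of any asymptotic quotient are therefore linear combinations of the $q_{\xi,j}$, also as functions of $v$.

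By (7), $\ell$ and its $M$-translates vanish on such a common kernel. So $U_\ell$ is asymptotic. Again by (7), the functionals in the expansions of $U_\ell$ belong to $J$. They vanish on $\mathfrak uV$, and a) follows. The first two statements of b) also follow from (7).

Let $\mathbf A_\beta=\{a\in\mathbf A:a^{2\beta}\neq1\}$. If $l$ stays in a compact subset of $\mathbf A_\beta$ and $y\neq0$ is small, then $l\omega(y)\in\mathbf A^{\rm reg}$. This defines a homomorphism $\pi_1(\mathbf A_\beta)\to\pi_1(\mathbf A^{\rm reg})$.

Every branch of $\phi_{v,v'}$ has an expansion of the shape (6) on a punctured disc in $y$. Its coefficients are given by Cauchy integrals, so their formation commutes with continuation in $l$. Hence the monodromy group of $q_{\xi,j}$ is a subquotient of that of $\phi_{v,v'}$. Virtual solvability is preserved under sums and under multiplication by regular functions. ∎

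### 4.2 Producing spherical functions

Let $s\in N_{K_L}(H)$ induce $s_\beta$ on $\mathfrak a$.

**Proposition 4.2.** *Let $U\subset I_L(\sigma,\mu)$ be a nonzero submodule and let $\eta$ be a weight of $\sigma\otimes\mu$.*

*a) Let $x_\beta(\eta)\neq0$. If $m_\beta$ is odd, some $U\otimes E$ has a coefficient whose monodromy group is not virtually solvable. If $m_\beta$ is even, $U$ has an exponent congruent to $s\eta$ modulo $Q$.*

*b) Let $x_\beta(\eta)=0$, and let $m_\beta$ be even or $\beta\notin\Lambda$. Suppose that $U$ is irreducible and infinite dimensional. For every integer $x\geq0$ there is a $\mu''\in\mathfrak a^*$ with $\mu''\equiv\eta\bmod X$ and $x_\beta(\mu'')=x$, such that $\varphi_{\mu''}$ is a coefficient of some $U\otimes E$.*

*Proof.* We use the map (5) for $L$.

a) Its target is irreducible by Proposition 3.2. So $\varphi_{\mu'}$ is a coefficient of $U\otimes E$, which settles the odd case. In the even case $s_\beta\mu'+m_\beta\beta$ is the sum of an exponent of $U$ and a weight of $E$. Now $s_\beta\mu'-s\eta$ is a weight of $E$, and all weights of $E$ are congruent modulo $Q$. Also $m_\beta\beta\in Q$, since it is the determinant of $H$ on $\mathfrak g_\beta$. The assertion follows.

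b) We arrange that $x_\beta(\mu')\le0$. The module $U\otimes E$ has no nonzero finite dimensional quotient, because $U$ has none. So (5) is surjective by Proposition 3.2. Choose a dominant $\mu_2\in\Lambda$ with $x_\beta(\mu'+\mu_2)=x$, and let $E'$ have highest weight $\mu_2$. Then $I_L(\mu'+\mu_2)$ is a submodule of $I_L(\mu')\otimes E'$. ∎

### 4.3 The exponents for odd $m$

**Proposition 4.3.** *Let $m$ be odd and let $V$ be Liouvillian.*

*a) All exponents of $V$ lie in $X$.*

*b) In class (III) the module $V$ is finite dimensional.*

*c) In class (IIb) all $p_\eta$ are polynomials in $t_1+\dots+t_r$.*

*Proof.* a) Let $S$ be the set of simple roots $\beta$ for which $x_\beta$ vanishes on all exponents. Suppose $\beta\notin S$. Then there is a primitive functional $\ell$ whose exponent satisfies $x_\beta(\eta)\ne0$. We apply Propositions 4.1 and 4.2 a) to $U_\ell$. They show that $m_\beta$ is even, and that $s\eta$ is congruent to an exponent of $V$.

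In particular $S$ contains the long simple roots. If $S$ is not the set of all simple roots, we can choose the short root $\beta\notin S$ adjacent to some $\beta'\in S$. Then $2\langle\beta,\beta'\rangle/\langle\beta',\beta'\rangle=-1$, and so
$$0=x_{\beta'}(s\eta)=x_{\beta'}(\eta)+x_\beta(\eta)=x_\beta(\eta).$$
This is a contradiction, and (1) gives a).

b), c) We call a simple root $\beta$ *finite* if all its asymptotic quotients are finite dimensional. In that case the coroot $\beta^\vee$ acts semisimply on them, so $\beta^\vee\in\mathfrak a_0$.

If $\beta$ is not finite, we choose an infinite dimensional irreducible subquotient $U$ of an asymptotic quotient, and embed it into a principal series by a primitive functional. Its exponent lies in $X$. So Proposition 4.2 b), whenever it applies, gives $\mu''\in\Lambda$.

Suppose that $m_\beta$ is odd, $\beta\notin\Lambda$, and $\beta$ is not finite. Take $x=m_\beta$. Then $\varphi_{\mu''}$ has the exponent $\mu''-m_\beta\beta$. By a) and Proposition 4.1 this lies in $X\cap\mathfrak a^*=\Lambda$. Hence $\beta\in\Lambda$, a contradiction. So all such roots are finite. In class (IIb) this applies to the short simple roots and proves c).

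Suppose that $m_\beta$ is even, $\beta$ is adjacent to a finite root $\beta'$, and $\beta$ is not finite. Take $x=m_\beta/2$. Then $\varphi_{\mu''}$ involves the polynomial $c_1\beta+c_2$, which is not killed by $\partial_{\beta'^\vee}$. This contradicts Proposition 4.1.

In class (III) it follows that all simple roots are finite. A primitive functional $\ell$ is then finite under $\mathfrak l_\beta$ for every $\beta$. So it generates a finite dimensional $\mathfrak g$-submodule of $V^*$, and $V$ is finite dimensional. ∎

### 4.4 Gluing the chambers

In this subsection and the next, $G$ is in class (II). Let $R=\mathbb C[\mathbf G]$, and let $\pi:\mathbf G\to\mathbb C^r$ be the quotient by $\mathbf K\times\mathbf K$. We use the following results of [Ri] and [KR].

* The map $\pi$ is equidimensional.
* Each fibre contains one closed orbit, and this orbit meets $\mathbf A$.
* The complement of $\mathbf K\mathbf A^{\rm reg}\mathbf K$ is the inverse image of the union of the hypersurfaces
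$$\prod_{i<j}(u_i-u_j)^2=0,\qquad\prod_i(u_i-1)=0,\qquad P=0. \tag{8}$$
* A decomposition $g=k_1ak_2$ with $a\in\mathbf A^{\rm reg}$ is unique up to $N_{\mathbf K}(\mathbf A)$ and $F$.

**Proposition 4.4.** *Suppose that all exponents of $V$ lie in $X$. Suppose also that the $p_\eta$ are constant, or that $r\ge2$ and they are polynomials in $t_1+\dots+t_r$. Then the coefficients of $V$ lie in $R[1/P]$.*

*Proof.* Let $d$ be the maximal degree of the $p_\eta$. It is finite by (3), since $V\otimes V^\vee$ is cyclic. Let $p'_\eta$ be the coefficient of $(\sum t_i)^d$ in $p_\eta$, and put
$$\phi'_{v,v'}(a)=\sum_\eta a^\eta p'_\eta(v,v')\qquad(a\in A^-).$$
Continuation along a suitable circle subgroup shifts $\sum t_i$ by a nonzero constant. Taking $d$-th differences, we see that $\phi'_{v,v'}$ is a linear combination of branches of $\phi_{v,v'}$.

We extend $\phi'$ to $KA^-K$ by $\phi'_{v,v'}(k_1ak_2)=\phi'_{k_2v,k_1^{-1}v'}(a)$. Since $\mathfrak g=\operatorname{Ad}(a^{-1})\mathfrak k+\mathfrak a+\mathfrak k$, the relations (3) show that $v\otimes v'\mapsto\phi'_{v,v'}$ is $\mathfrak g\times\mathfrak g$-equivariant.

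*Step 1. Every wall of $A^-$ has an interior point near which $\phi'|_A$ is analytic.* For $d=0$ we have $\phi'=\phi$ and there is nothing to prove. For $d>0$ we have $r\ge2$, and $\sum t_i$ is positive on $\omega$. By (7) the analytic function $\sum_\xi y^\xi q_{\xi,d}(l;v,v')$, with $l\in A$, is a fixed nonzero multiple of $\phi'_{v,v'}(l\omega(y))$ on the side $l^\beta<1$. By $K_L$-equivariance the same holds on the other side.

*Step 2. $\phi'$ is rational.* For $w\in W$ the restriction of $\phi'$ to $wA^-$ is a Laurent series in algebraic characters. It defines a holomorphic function $\phi^w$ on $\{a\in\mathbf A:|a|\in wA^-\}$, and
$$\phi^w_{v,v'}(fa)=\phi^w_{fv,v'}(a)\qquad(f\in F). \tag{9}$$

Consider two chambers with a common wall $\alpha=0$, where $\alpha\in\Sigma'$. A point of $\mathbf A$ above the interior of this wall has the form $a_0\exp(2\pi iY)$ with $Y$ real. It is regular unless $\alpha(Y)\in\frac12\mathbb Z$. So the regular points form the strips $k<2\alpha(Y)<k+1$.

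One of $k,k+1$ is even. Hence the closure of each strip contains some $Y\in\frac12\mathbb Z\alpha^\vee$, and for this $Y$ we have $f=\exp(2\pi iY)\in F$. By Step 1 and (9), the functions of the two chambers continue each other near a point $fa_0$. Both can be continued along all paths in $\mathbf A^{\rm reg}$, so they continue each other across the whole strip.

The $\phi^w$ therefore define a single valued function on the complement of a set of real codimension two in $\mathbf A^{\rm reg}$. Every loop can be moved off that set. By 2.2 we obtain a regular function on $\mathbf A^{\rm reg}$. It is equivariant for $N_{\mathbf K}(\mathbf A)$ by continuation, and for $F$ by (9). So $\phi'_{v,v'}$ is a regular function on $\mathbf K\mathbf A^{\rm reg}\mathbf K$.

*Step 3. The poles.* Let $a_0$ be one of the points from Step 1. Near $a_0$ all functions $\phi'_{v,v'}$ are bounded on $KA^-K$. So are all their derivatives, since these are functions of the same kind. The complement of $KA^-K$ in $G$ has codimension at least two, so $\phi'_{v,v'}$ extends to a smooth function near $a_0$. Its denominator then divides its numerator in the completed local ring, and hence in the local ring. Thus $\phi'_{v,v'}$ is regular at $a_0$.

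Let $v,v'$ run through finite dimensional $K$-stable subspaces. The union of the polar divisors is stable under $\mathbf K\times\mathbf K$. By equidimensionality each of its components maps onto one of the irreducible hypersurfaces (8). A component mapping onto the first or the second would contain one of the closed orbits $\mathbf Ka_0\mathbf K$, which is impossible. Hence $\phi'_{v,v'}\in R[1/P]$.

In particular $\phi'_{v,v'}(1)$ is defined, and it is an invariant pairing of $V$ with $V^\vee$. Since $V$ is irreducible, comparison of Taylor series at $1$ shows that $\phi'$ is a multiple of $\phi$. This multiple is not zero. ∎

### 4.5 The divisor $P=0$

Let $\mathcal D$ be the ring of differential operators on $\mathbf G$. We define a $\mathcal D$-submodule of $R[1/P]$ by
$$\mathcal N=R[1/\Delta_+]+R[1/\Delta_-]\quad(m=1),\qquad\qquad\mathcal N=\mathcal D\psi_0\quad(m>1).$$

**Proposition 4.5.** *Every eigenfunction of the Casimir operator $\Omega$ in $R[1/P]$ lies in $\mathcal N$.*

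*Proof.* Put $\mathcal M=R[1/P]/\mathcal N$, and let $Y\subset\mathbf G$ be its support. We show that $\Omega-c$ is injective on $\mathcal M$ for every $c\in\mathbb C$.

*Step 1. A local model.* Let $a\in\mathbf A$ satisfy $u_i(a)=0$ exactly for $i\le k$, where $k\geq1$. Let $\mathfrak p_a$ be the centralizer of $a^2$ in $\mathfrak p$. It is the orthogonal complement of $\mathfrak k+\operatorname{Ad}(a)\mathfrak k$, and the Killing form is nondegenerate on it. So
$$\mathbf K\times\mathfrak p_a\times\mathbf K\to\mathbf G,\qquad(k_1,Z,k_2)\mapsto k_1\exp(Z)\,a\,k_2 \tag{10}$$
is a submersion for small $Z$. The images of these maps cover the divisor $P=0$, because every orbit has a closed orbit in its closure.

The restricted root system of the centralizer of $a^2$ has the component $\{\pm t_i\pm t_j,\ \pm2t_i: i,j\le k\}$. Its root spaces generate an ideal $\mathfrak g_1$ of that centralizer. Accordingly $\mathfrak p_a=\mathfrak p_1\oplus\mathfrak p_2$ is an orthogonal sum.

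The function $P(\exp(Z)a)$ is invariant under the centralizer of $a^2$ in $\mathbf K$. On $\mathfrak a$ it is a unit times $t_1^2\cdots t_k^2$. By Chevalley's restriction theorem it is a unit times the invariant polynomial $P_1$ on $\mathfrak p_1$ with this restriction. There are three cases.

| $G$ | $\mathfrak g_1$ | $\mathfrak p_1$ | $P_1$ | $Y_1$ |
|---|---|---|---|---|
| Hermitian | tube type, rank $k$ | $\mathfrak p_1^+\oplus\mathfrak p_1^-$ | $\det^+\det^-$ | $\det^+=\det^-=0$ |
| $\mathrm{Sp}(p,q)$ | $\mathfrak{sp}(k,k)$ | $\mathrm{Mat}_{2k}$ | $\det$ | corank $\ge2$ |
| $\mathrm{Spin}(2n,1)$, $F_{4(-20)}$ | $\mathfrak{so}(m+1,1)$ | $\mathbb C^{m+1}$ | nondegenerate quadric | $\{0\}$ |

Here $\det^\pm$ are the Jordan determinants, which are irreducible. Since both $\Delta_\pm$ vanish at $a$, they pull back to units times $\det^+$ and $\det^-$, in some order.

Thus $\mathcal M$ corresponds under (10) to the module $\mathcal M_1$ on $\mathfrak p_1$ which is defined by the same formulas, with $P_1$ and $\det^\pm$ in place of $P$ and $\Delta_\pm$. In each case $Y_1$ is an irreducible cone. It contains the hyperplane $t_1=0$ of $\mathfrak a\cap\mathfrak p_1$, and it equals $\{0\}$ if $k=1$.

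*Step 2. Every nonzero element of $\mathcal M_1$ has support $Y_1$.* In the first case $\mathcal M_1$ is the tensor product of the two modules $\mathbb C[\mathfrak p_1^\pm][1/\det^\pm]/\mathbb C[\mathfrak p_1^\pm]$, and the claim is clear. In the other cases $\mathcal M_1$ vanishes wherever $P_1$ is a local coordinate. This settles the third case.

For the determinant the composition series is known [Ra]. We give a direct argument for the statement we need. Put $n=2k$. The associated primes of $\mathcal M_1$ are stable under $\mathrm{GL}_n\times\mathrm{GL}_n$, so it suffices to exclude nonzero elements supported in corank at least $3$. It is enough to test highest weight vectors
$$f=\delta_1^{b_1}\cdots\delta_{n-2}^{b_{n-2}}\,\delta_{n-1}^{\,b}\,{\det}^{-l},$$
where the $\delta_i$ are the principal minors.

Note that $\partial_{nn}\det=\delta_{n-1}$. If $l\le b+1$, then $f$ lies in the $\mathcal D$-module generated by $\det^{-1}$, so its class is zero.

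Suppose that $l\geq b+2$ and that the class of $f$ vanishes near $\operatorname{diag}(1,\dots,1,0,0)$. Then the class of $\partial_{nn}^{\,b}\det^{-2}$ vanishes there. The vector field $\partial_{nn}$ is transversal to $Y_1$ at this point, so it is injective on $\mathcal M_1$ there by Kashiwara's lemma. Hence the class of $\det^{-2}$ vanishes there. Taking the Schur complement as part of a coordinate system, we find that $\det^{-2}$ lies in the $\mathcal D$-module generated by $\det^{-1}$ on $\mathrm{Mat}_2$.

But on $\mathrm{Mat}_2$ the operator $\square=\det(\partial)$ satisfies $\square\det^j=j(j+1)\det^{j-1}$. It kills $\det^{-1}$, so it is locally nilpotent on that module. No power of $\square$ kills $\det^{-2}$. This contradiction proves the claim.

*Step 3. The Casimir operator.* By Step 2 and the flatness of (10), the support of a nonzero element of $\mathcal M$ is a union of components of $Y$. Such a component is closed and stable under $\mathbf K\times\mathbf K$, so it contains a point $a\in\mathbf A$. The germ of $Y$ at $a$ is irreducible, and it contains points of $\mathbf A$ with $k=1$. So the component contains such a point $a'$.

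Near $a'$ the variety $Y$ is smooth. Its conormal space at $a'$ is $\mathfrak p_1$, on which the Killing form is nondegenerate. Filter $\mathcal M$ near $a'$ by the annihilators of the powers of the ideal of $Y$. By Kashiwara's lemma the associated graded module is the tensor product of its lowest piece with the symmetric algebra of the normal bundle. The operator $\Omega-c$ acts on it as multiplication by a nondegenerate quadratic form. So $\Omega-c$ is injective near $a'$, and it cannot kill our element. ∎

### 4.6 The classification

We call an infinitesimal character *rational* if it is represented by an element of $X\otimes\mathbb Q$.

**Theorem 4.1.** *Let $V$ be an irreducible Harish-Chandra module for $G$.*

*i) Let $m$ be even. Then $V$ is algebraic if and only if its infinitesimal character is rational and regular and its annihilator is a maximal ideal of $U(\mathfrak g)$.*

*ii) Let $m$ be odd. Then $V$ is algebraic if and only if one of the following holds.*

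* *$V$ is finite dimensional.*
* *$G$ is Hermitian and $V$ is a highest or lowest weight module.*
* *$G$ is $\mathrm{Spin}(2n,1)$ with $n\geq2$, $\mathrm{Sp}(p,q)$ or $F_{4(-20)}$, and $V$ is a subquotient of $V_0\otimes E$ for some $E$.*

*In all these cases the coefficients are rational functions on $\mathbf G$.*

**Theorem 4.2.** *Let $V$ be an irreducible Harish-Chandra module for $G$.*

* *In class (I), $V$ is always Liouvillian.*
* *In class (IIa), $V$ is Liouvillian if and only if it is a subquotient of $I(0)\otimes E$ for some $E$.*
* *In class (IIb), $V$ is Liouvillian if and only if it is a highest or lowest weight module.*
* *In class (III), $V$ is Liouvillian if and only if it is finite dimensional.*

*Proof of Theorem 4.1 ii).* The modules in the list have rational coefficients by Propositions 3.1 and 3.3.

Conversely let $V$ be algebraic and infinite dimensional. By Proposition 4.3 the group is in class (II) and the exponents lie in $X$. The $p_\eta$ are constant by 2.3. So Propositions 4.4 and 4.5 show that for a fixed $v'\neq0$ the map $v\mapsto\phi_{v,v'}$ embeds $V$ into $\mathcal N$.

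Let $m=1$. The image of $V$ meets $R$ only in zero, and
$$\mathcal N/R=R[1/\Delta_+]/R\ \oplus\ R[1/\Delta_-]/R.$$
So $V$ embeds into one of the two summands. On this summand $\mathfrak p^+$ or $\mathfrak p^-$ acts locally nilpotently. Hence $V$ is a highest or lowest weight module.

Let $m>1$. The left invariant vector fields trivialize the tangent bundle, so $\mathcal N=R\cdot U(\mathfrak g)\psi_0$ is a quotient of $R\otimes V_0$. Since $R$ is a sum of finite dimensional modules, $V$ is a subquotient of some $E\otimes V_0$. ∎

*Proof of Theorem 4.1 i).* Call $\lambda\in\mathfrak h^*$ *strictly dominant* if $\langle\lambda,\alpha^\vee\rangle\notin\mathbb Z_{\le0}$ for all positive absolute roots $\alpha$. Let $\mathsf L(\lambda)$ be the simple module of highest weight $\lambda-\rho$. We use the standard fact that for regular $\lambda$, the annihilator of $\mathsf L(\lambda)$ is maximal exactly when $\lambda$ is strictly dominant ([Ja], Chap. 5).

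Since $V$ is irreducible, every nonzero $\mathfrak g$-submodule of $V^*$ has the same annihilator as $V$, up to the principal antiautomorphism.

*Sufficiency.* By the two facts just stated, all composition factors of a finitely generated submodule of $J$ are of the form $\mathsf L(\lambda)$ with $\lambda$ strictly dominant. Decompose this submodule according to the cosets of $Q$. In each summand only one such $\lambda$ occurs. So the summand is generated by its generalized $(\lambda-\rho)$-weight space, and this space is killed by $[\mathfrak b,\mathfrak b]$.

The centre of $U(\mathfrak g)$ acts on this space by scalars, and it also acts through the Harish-Chandra homomorphism. That homomorphism is étale at the regular point $\lambda$. Hence $\mathfrak h$ acts semisimply on $J$, and by (3) all $p_\eta$ are constant. So the logarithmic terms in Proposition 3.4 a) cancel. What remains is an algebraic function on $A$, and $V$ is algebraic by 2.2.

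*Necessity.* Let $V$ be algebraic. Its infinitesimal character is rational by 2.3. Let $\mathcal S$ be the set of parameters of primitive functionals. The module $J$ has a simple submodule $\mathsf L(\lambda)$ with $\lambda\in\mathcal S$. So it suffices to show that every element of $\mathcal S$ is strictly dominant.

Let $\ell$ be primitive, with exponent $\eta$ and parameter $\lambda$. Since $\ell$ is $M$-finite, $\lambda$ takes positive integer values on the positive coroots of $\mathfrak m$. Let $\beta$ be a simple root. For an absolute root $\alpha$ with $\bar\alpha=\beta$ we have $|\alpha|^2=2|\beta|^2$. Therefore $\langle\lambda,\alpha^\vee\rangle\equiv-x_\beta(\eta)$ modulo $\mathbb Z$. Write $W_{\mathfrak l}$ and $W_{\mathfrak m}$ for the absolute Weyl groups.

(A) *If $x_\beta(\eta)=0$, then $\lambda$ takes positive integer values on all positive coroots of $\mathfrak l$.*

Indeed, $U_\ell$ has integral infinitesimal character on $[\mathfrak l,\mathfrak l]$, so Proposition 4.2 b) applies to any infinite dimensional irreducible subquotient. With $x=m_\beta/2$ it would produce a logarithm, contrary to $\mathfrak a_0=\mathfrak a$. So $U_\ell$ is finite dimensional, which gives (A).

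(B) *If $x_\beta(\eta)\neq0$, then $w\lambda\in\mathcal S$ for some $w\in W_{\mathfrak m}s$.*

Indeed, by Propositions 4.2 a) and 4.1 a), $U_\ell$ has a primitive functional whose parameter $\lambda'$ lies in $\mathcal S$ and satisfies $\lambda'\equiv s\lambda$ modulo $Q$. The infinitesimal character of $U_\ell$ forces $\lambda'\in W_{\mathfrak l}\,s\lambda$. The integral Weyl group of $s\lambda$ in $W_{\mathfrak l}$ is $W_{\mathfrak m}$, which gives (B).

Now suppose that $\langle\lambda,\alpha^\vee\rangle\in\mathbb Z_{\le0}$ for some $\lambda\in\mathcal S$ and $\alpha>0$. Choose the pair so that $\bar\alpha$ has minimal height. Then $\bar\alpha\ne0$, and there is a simple $\beta$ with $\langle\bar\alpha,\beta\rangle>0$. We have $\bar\alpha\neq\beta$: in case (A) because of the sign, and in case (B) because of integrality.

In case (B) the pair $(w\lambda,w\alpha)$ has the same property and smaller height.

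In case (A) let $\alpha'$ be the $W_{\mathfrak l}$-antidominant conjugate of $\alpha$. It is a positive root, and $\alpha^\vee-\alpha'^\vee$ is a sum of positive coroots of $\mathfrak l$. So $\langle\lambda,\alpha'^\vee\rangle\in\mathbb Z_{\le0}$. Also $\langle\bar\alpha',\beta\rangle\le0$, so $\bar\alpha'$ has smaller height than $\bar\alpha$.

Both cases contradict the choice of the pair. ∎

*Proof of Theorem 4.2.* Sufficiency follows from Propositions 3.1 and 3.4.

Let $V$ be Liouvillian. Class (III) is Proposition 4.3 b). In class (IIb), Propositions 4.3 and 4.4 show that $V$ is algebraic, and Theorem 4.1 applies.

In class (IIa), a primitive functional has exponent $\eta\in X$ by Proposition 4.3 a). So $V\subset I(\sigma,\mu)$, where $\sigma\otimes\mu$ is an algebraic representation of $MA$. Such a representation is a subquotient of the restriction of some $E$ to $MAN$. Hence $V$ is a subquotient of $I(0)\otimes E$. ∎

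The last argument uses only that one exponent lies in $X$. For $\mathrm{SU}(p,q)$ the group $H$ is generated by its identity component and the centre of $G$. A discrete series has the same infinitesimal character and the same central character as some finite dimensional representation. So its exponents lie in $X$, and it is Liouvillian. By Theorem 4.1 it is algebraic only if it is holomorphic or antiholomorphic.

### 4.7 A question on covering groups

Every connected noncompact linear simple Lie group is a central quotient of one of our groups $G$, so the theorems apply to all of them. Linearity entered through (5), which exchanges an arbitrary representation of $M$ for the trivial one.

The conclusion changes for nonlinear covers. On a finite cover of a Hermitian group, fractional powers of $\Delta_\pm$ occur as coefficients, and these are algebraic without being rational. We leave open which genuine modules of nonlinear covers are algebraic.
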